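\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Om}{\Omega}
\newcommand{\eOm}{\widetilde\Omega}
\newcommand{\cohoch}{\widehat{\mathscr H}}
\newcommand{\ehoch}{\widetilde{\mathscr H}}
\newcommand{\op}{\mathcal}
\newcommand{\Pair}{\mathbf{Pair}}
\newcommand{\Nat}{\operatorname{Nat}}
\newcommand{\sk}{\operatorname{sk}}
\newcommand{\bD}{\overline\Delta}
\newcommand{\bA}{\overline A}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Comultiplications on the coHochschild complex]{Strict and $E_\infty$ comultiplications on the coHochschild complex}
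\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hess, Parent and Scott gave the coHochschild complex of two simplicial maps $g,h:K\to L$ a homotopy-coassociative comultiplication, and compared it, comultiplicatively up to homotopy, with the chains on the homotopy coincidence space. We show that these homotopies extend to all orders. For every reduced $L$ and over every commutative ring, the coHochschild complex, with the edges of $L$ inverted, is a natural $E_\infty$-coalgebra, naturally equivalent to the singular chains on the coincidence space.

We also show that the homotopies cannot be removed. No natural comultiplication that is correct on homology is coassociative, and none makes the comparison map strictly comultiplicative. For free loop spaces, even of highly connected simplicial sets, no natural comultiplication that is correct on homology and compatible with the free loop fibration is coassociative.
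\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two simplicial maps $g,h:K\to L$, with $L$ reduced, make $C_*K$ a bicomodule over $C_*L$. The resulting coHochschild complex $\cohoch(g,h)$ is a twisted tensor product of $C_*K$ with the cobar construction $\Om C_*L$. It serves as a small model for the homotopy coincidence space
$$\op E(g,h)=\big\{(x,\ell)\in |K|\times |L|^I\mid \ell(0)=|g|(x),\ \ell(1)=|h|(x)\big\}.$$
When $g=h=Id_X$, this space is the free loop space $\op L|X|$, and the complex is written $\cohoch(C_*X)$.

In \cite{hps} Hess, Parent and Scott constructed a natural comultiplication on $\cohoch(g,h)$ that is coassociative up to chain homotopy. Their main theorem \cite[Theorem 3.1]{hps} compares $\cohoch(g,h)$ with $S_*\op E(g,h)$ by a map that is comultiplicative up to chain homotopy. One may ask whether these homotopies are part of a coherent structure, and whether they are needed at all. We answer both questions.

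The additive theory of the free loop space model has been completed by Rivera and Saneblidze \cite{rs}, Rivera \cite{rivera}, and Rivera and Tolosa \cite{rt}, who removed the connectivity hypotheses and incorporated the circle action. The comultiplicative theory is well understood when there is twisting on at most one side. The cobar construction has Baues's strictly coassociative comultiplication \cite{baues}, which Medina-Mardones and Rivera extended to an $E_\infty$-structure \cite{mmr}; see \cite{fresse} for the bar construction. One-sided twisted tensor products are strict coalgebra models, by work of Kadeishvili and Saneblidze \cite{ks} and of Franz \cite{franz-sz}.

With twisting on both sides, less is known. Ndombol and Thomas described the cohomology ring of the free loop space \cite{nt}, and Chataur and Thomas studied a different, operadic Hochschild complex \cite{ct}. Saneblidze gave an explicit diagonal on the freehedra, and noted that it is not coassociative but extends to an $A_\infty$-structure \cite{saneblidze}. The closest result to ours is Franz's natural $A_\infty$-structure on the two-sided bar construction \cite{franz-em}. Franz remarks that the failure of strict associativity and multiplicativity there ``seems unavoidable''.

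Our first result replaces both homotopies of \cite{hps} by a full $E_\infty$-statement. Let $\ehoch(g,h)$ be the complex obtained from $\cohoch(g,h)$ by inverting the edges of $L$. The two coincide if $L$ is $1$-reduced.

\begin{thm*}[Theorem \ref{thm:einfty}]
Let $\op O$ be a cofibrant $E_\infty$-operad over any commutative ring. For all $g,h:K\to L$ with $L$ reduced, $\ehoch(g,h)$ is naturally an $\op O$-coalgebra, and there are natural quasi-isomorphisms of $\op O$-coalgebras
$$\ehoch(g,h)\xrightarrow{\ \simeq\ }M(g,h)\xleftarrow{\ \simeq\ }S_*\op E(g,h).$$
\end{thm*}

One would prefer a strict chain coalgebra and a strict comparison map, as in the one-sided case. Neither exists.

\begin{thm*}[Theorem \ref{thm:pairs}]
Over a nonzero ring, no natural comultiplication on $\cohoch(g,h)$ that induces the correct coalgebra structure on homology is coassociative. No natural comultiplication at all makes a natural quasi-isomorphism to $S_*\op E(g,h)$ strictly comultiplicative. Both statements hold already for $K\subset\Delta^3$ and $L$ a point or $S^2$.
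\end{thm*}

This leaves room for a comultiplication defined only for free loop spaces, or only for highly connected simplicial sets. The last theorem excludes every such comultiplication of the kind considered in \cite[Theorem 2.9]{hps}.

\begin{thm*}[Theorem \ref{thm:loops}]
Let $k\geq1$ and work over a field. No comultiplication on $\cohoch(C_*X)$, natural in the finite $k$-reduced simplicial set $X$, is at once coassociative, compatible with the maps $\Om C_*X\to\cohoch(C_*X)\to C_*X$, and correct on homology.
\end{thm*}

\begin{rmk*}
The first theorem is proved by acyclic models, following the idea of Hinich and Schechtman \cite{hs} that natural operations form an acyclic operad. It does not give closed formulas. The other two are in the spirit of Markl and Shnider's theorem that the associahedra have no coassociative diagonal \cite{ms}, but the obstruction is different: it is the noncommutativity of the $\cup_1$-product.
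\end{rmk*}

\begin{rmk*}
The negative results concern natural structures, and do not exclude strict ones in special cases such as suspensions \cite[Example 2.11]{hps}. We do not know whether compatibility with the two maps can be dropped from the third theorem. The second theorem needs no such hypothesis.
\end{rmk*}

\subsection*{Notation and conventions}
\begin{itemize}
\item $R$ is a commutative ring. We write $C_*$ and $C^*$ for normalized chains and cochains, and $S_*$ for normalized singular chains. A \emph{comultiplication} on a complex $V$ is any chain map $V\to V\otimes V$.
\item The face of a simplex $x$ with vertices $i,\dots,j$ is $x_{i\dots j}$. A simplicial set is \emph{$k$-reduced} if it has exactly one simplex in each dimension $\leq k$, and \emph{reduced} if it is $0$-reduced. We set $S^p=\Delta^p/\partial\Delta^p$.
\item $\Pair$ is the category of pairs $g,h:K\to L$ with $L$ reduced. A morphism consists of maps $K\to K'$ and $L\to L'$ commuting with both members of the pair.
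\item Operads have arities $r\geq1$ and are non-negatively graded. A \emph{trivial fibration} of operads is a surjective quasi-isomorphism in each arity. A \emph{cofibrant $E_\infty$-operad} is an operad $\op O$ that has a trivial fibration to the commutative operad and the left lifting property with respect to all trivial fibrations. Such operads exist by the small object argument. We fix a lift from $\op O$ to the Barratt--Eccles operad. By \cite{bf}, this makes $S_*$ a functor to $\op O$-coalgebras.
\item We dualize by $(d\xi)(c)=\xi(dc)$ and $(\xi\eta)(c)=\sum\xi(c')\eta(c'')$. A face $(i_0\dots i_n)$ of a standard simplex also denotes the dual cochain. The graded commutator is written $\{\xi,\eta\}$.
\end{itemize}

\section{The extended coHochschild complex}

In this section we define the complexes to be studied and show that the method of acyclic models applies to them.

\subsection{Definitions}

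Let $L$ be reduced and $y\in L_n$. In $\Om C_*L$ put $\langle y\rangle=s^{-1}y$ if $n\geq2$, and $\langle y\rangle=1+s^{-1}y$ if $n=1$. The cobar differential is then
$$d\langle y\rangle=\sum_{i=1}^{n-1}(-1)^i\big(\langle y_{0\dots i}\rangle\langle y_{i\dots n}\rangle-\langle\partial_iy\rangle\big).$$
The \emph{extended cobar construction} $\eOm C_*L$ of Hess and Tonks is obtained by inverting $\langle y\rangle$ for all edges $y$. If $F_L$ is the free group on the nondegenerate edges, then as a graded module
\begin{equation}\label{eq:ext}
\eOm C_*L=\bigoplus_{l\geq0}R[F_L]\otimes\big(s^{-1}C_{\geq2}L\otimes R[F_L]\big)^{\otimes l}.
\end{equation}

\begin{thm}[\cite{ht}]\label{thm:ht}
For reduced $L$, the complex $\eOm C_*L$ is a natural strong deformation retract of the chains $C_*GL$ on the Kan loop group.
\end{thm}

\begin{defn}
The \emph{extended coHochschild complex} of $g,h:K\to L$ is $\ehoch(g,h)=C_*K\otimes\eOm C_*L$ with the differential given, for $x\in K_n$, by
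\begin{equation}\label{eq:d}
\begin{aligned}
d(x\otimes w)={}&(-1)^nx\otimes dw+\sum_{i=1}^{n-1}(-1)^i\partial_ix\otimes w
-\sum_{i=0}^{n-1}(-1)^ix_{0\dots i}\otimes\langle hx_{i\dots n}\rangle w\\
&+\sum_{i=1}^{n}(-1)^{(i-1)(|w|+n-i)}x_{i\dots n}\otimes w\langle gx_{0\dots i}\rangle .
\end{aligned}
\end{equation}
The subcomplex $C_*K\otimes\Om C_*L$ is the coHochschild complex $\cohoch(g,h)$ of \cite{hps}.
\end{defn}

\begin{ex}
The need for such an extension is well known \cite{ht,rs}, and it applies to \cite[Theorem 3.1]{hps} when $L$ is not $1$-reduced. Let $K$ be a point, and let $L$ have one nondegenerate edge $b$ and one further nondegenerate simplex, a triangle with all faces equal to $b$. Then $|L|$ is contractible, whereas $H_0\cohoch(g,h)=R[t]/(t^2-t)$, with $t=\langle b\rangle$, has rank two.
\end{ex}

Let $\Pi(g,h)=R[\pi_0\op E(g,h)]$, the cocommutative coalgebra in degree $0$ in which the components are group-like. There are natural chain maps
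$$\ehoch(g,h)\xrightarrow{\ \ve\ }\Pi(g,h)\xleftarrow{\ \ve\ }S_*\op E(g,h).$$
The first sends $v\otimes w$, for $v\in K_0$ and $w\in F_L$, to the component of $(v,\ell)$, where $\ell$ is the edge loop $w$ traversed backwards. It vanishes on boundaries by \eqref{eq:d}. The second is the obvious map, and it is a morphism of $\op O$-coalgebras.

\subsection{Acyclic models}

In this subsection and in Section \ref{sec:einfty}, let $\bD^n=\Delta^n/\sk_0\Delta^n$. The \emph{models} are the pairs
$$\Delta^n\rightrightarrows\bD^n\vee\bD^n\vee\bD^{p_1}\vee\dots\vee\bD^{p_s}$$
given by the quotient maps to the first two summands. This pair represents the functor $K_n\times L_{p_1}\times\dots\times L_{p_s}$. Its target has the homotopy type of a wedge of circles, so $\ve:S_*\op E\to\Pi$ is a quasi-isomorphism on models.

Call a functor from $\Pair$ to $R$-modules \emph{projective} if it is a retract of a direct sum of linearizations of functors represented by models. We use the acyclic models theorem in the following form. Let $P$ be a non-negatively graded complex of projective functors.
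\begin{itemize}
\item If a complex of functors $N$ is exact on models, then the complex $\Nat(P,N)$ of natural maps is exact.
\item Hence a natural map $G\to G'$ that is a quasi-isomorphism on models induces a bijection on natural homotopy classes of maps out of $P$.
\end{itemize}
The same applies to functors of $L$ alone, with the finite wedges of the $\bD^p$ as models.

\begin{lem}\label{lem:proj}
The functors $\ehoch$, $\cohoch$ and $\eOm C_*$ are projective in each degree.
\end{lem}

\begin{proof}
Normalized chains are a natural summand of unnormalized chains. By \eqref{eq:ext}, it therefore suffices to show that $R[F_L]$ is naturally a direct sum of summands of functors $R[L_1^m]$.

Consider the graph with two vertices and one edge from the first to the second for each element of $L_1$, the degenerate edge included. Collapsing the degenerate edge identifies $F_L$ with the set of homotopy classes of paths from the first vertex to the second. Each class contains a unique reduced path. Thus each element of $F_L$ is uniquely of the form
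$$e_0e_1^{-1}e_2\cdots e_{2j-1}^{-1}e_{2j},\qquad e_i\in L_1,\quad e_i\neq e_{i+1}.$$
Filter $R[F_L]$ by $j$. This filtration is natural. Its $j$-th quotient is the normalized chain group in degree $2j$ of the simplicial set $[p]\mapsto L_1^{p+1}$, which is a natural summand of $R[L_1^{2j+1}]$. The quotients are projective, so the filtration splits naturally.
\end{proof}

\section{$E_\infty$-structure and homotopy coincidence spaces}\label{sec:einfty}

We now prove the coherent form of the comparison theorem.

\begin{thm}\label{thm:einfty}
Let $\op O$ be a cofibrant $E_\infty$-operad.
\begin{enumerate}
\item There is a natural chain map $\theta:\ehoch(g,h)\to S_*\op E(g,h)$ with $\ve\theta=\ve$. It is unique up to natural homotopy and is a quasi-isomorphism.
\item The complex $\ehoch(g,h)$ has a natural $\op O$-coalgebra structure for which $\ve$ is a morphism.
\item For every structure as in \textup{(2)}, the mapping cylinder $M(g,h)$ of $\theta$ has a natural $\op O$-coalgebra structure for which the inclusions of $\ehoch(g,h)$ and of $S_*\op E(g,h)$ are quasi-isomorphisms of $\op O$-coalgebras.
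\end{enumerate}
\end{thm}

In particular, any two structures as in (2) are naturally equivalent.

\subsection{The comparison map}

The existence and uniqueness of $\theta$ follow from Lemma \ref{lem:proj} by acyclic models.

\begin{prop}\label{prop:theta}
The map $\theta$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
First let $K$ be a point, so that $\theta$ is a natural map $\eOm C_*L\to S_*\Om|L|$. It is an isomorphism on $H_0$, by the edge-path description of $\pi_1|L|$. Theorem \ref{thm:ht} and the universal principal $GL$-bundle give a natural zigzag of quasi-isomorphisms between its source and target. By acyclic models the zigzag can be replaced by one natural quasi-isomorphism $\varphi:\eOm C_*L\to S_*\Om|L|$. In particular, $\eOm C_*$ has no homology in positive degrees on models. The natural automorphism $H_0(\varphi)^{-1}H_0(\theta)$ and its inverse therefore lift to natural self-maps of $\eOm C_*$, which are homotopy inverse to each other. If $\alpha$ is the first lift, then $\theta\simeq\varphi\alpha$, so $\theta$ is a quasi-isomorphism.

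Now filter $\ehoch(g,h)$ by the skeleta of $K$. The $E^1$-term is $C_*K\otimes H_*\eOm C_*L$. By \eqref{eq:d}, the substitution $x\otimes w\mapsto x\otimes\langle hx_{0,n}\rangle w$, where $x_{0,n}$ is the edge from the first vertex to the last, identifies it with the chain complex of $K$ with local coefficients. An edge $e$ acts on the coefficients by the automorphism $w\mapsto\langle he\rangle^{-1}w\langle ge\rangle$. For $K=\Delta^n$, the inclusion of a vertex thus induces a quasi-isomorphism on $\ehoch$, as it does on $S_*\op E$. This proves the proposition for $K=\Delta^n$.

For both functors, the relative homology of $(\sk_nK,\sk_{n-1}K)$ is the direct sum, over the nondegenerate $n$-simplices, of the relative homologies of $(\Delta^n,\partial\Delta^n)$. This is clear for $\ehoch$, and it holds for $S_*\op E$ by excision, since $\op E(g,h)\to|K|$ is a fibration. Induction on the dimension proves the proposition for finite-dimensional $K$. The general case follows on passing to the union of the skeleta.
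\end{proof}

\subsection{Extension of coalgebra structures}

\begin{lem}\label{lem:extend}
Let $V\subset M$ be non-negatively graded complexes of functors on $\Pair$, such that $M$ has free values and $M/V$ is projective in each degree. Let $\ve:M\to\Pi$ be a natural chain map that is a quasi-isomorphism on models. Then every natural $\op O$-coalgebra structure on $V$ for which $\ve|_V$ is a morphism extends to one on $M$ for which $\ve$ is a morphism.
\end{lem}

\begin{proof}
For $p\in\op O(r)$, let $p_V$ and $p_\Pi$ be the corresponding operations on $V$ and $\Pi$. Let $\op Q(r)$ be the $\mathbb Z$-graded complex of pairs $(p,\phi)$, where $p\in\op O(r)$ and $\phi:M\to M^{\otimes r}$ is a natural map of the same degree such that
$$\phi|_V=p_V,\qquad \ve^{\otimes r}\phi=p_\Pi\ve .$$
These complexes form an operad under componentwise composition.

On a model, $\ve$ is a quasi-isomorphism of bounded below free complexes, hence a homotopy equivalence. So $\ve^{\otimes r}$ is a surjective quasi-isomorphism on models. As graded functors, $M\cong V\oplus M/V$. Projectivity of $M/V$ now shows that $\op Q(r)\to\op O(r)$ is surjective. Its kernel is $\Nat(M/V,\ker\ve^{\otimes r})$, which is exact.

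Discard the negative degrees of $\op Q$ and keep only the cycles in degree $0$. The resulting suboperad maps to $\op O$ by a trivial fibration. This has a section because $\op O$ is cofibrant, and a section is an extension of the required kind.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:einfty}]
Part (1) has been proved. It implies that $\ve:\ehoch\to\Pi$ is a quasi-isomorphism on models, so (2) is Lemma \ref{lem:extend} with $V=0$ and $M=\ehoch$.

For (3), let $M$ be the mapping cylinder, and let $V=\ehoch\oplus S_*\op E$ with the direct sum structure. The quotient $M/V$ is the suspension of $\ehoch$, which is projective. Apply the lemma with the composite $M\to S_*\op E\to\Pi$ as $\ve$. Both inclusions are quasi-isomorphisms because $\theta$ is one.
\end{proof}

\begin{rmk}
By naturality, the projection $\ehoch(g,h)\to C_*K$ and the inclusion of $\eOm C_*L$ over any vertex of $K$ are strict morphisms of $\op O$-coalgebras.

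Consider also any natural comultiplication on $\cohoch(g,h)$, such as that of \cite{hps}, for which the elements $v\otimes\langle e_1\rangle\cdots\langle e_l\rangle$ of degree $0$ are group-like. By acyclic models it is naturally homotopic, as a map to $\ehoch\otimes\ehoch$, to the binary operation of Theorem \ref{thm:einfty}. The theorem thus refines that comultiplication.
\end{rmk}

\section{An obstruction to strictness for coincidence spaces}

Let $\Pair_0$ be the full subcategory of $\Pair$ in which $K$ is isomorphic to a simplicial subset of $\Delta^3$ and $L$ is a point or $S^2$. On it we have $\ehoch=\cohoch$.

\begin{thm}\label{thm:pairs}
Let $R\neq0$, and let $\Delta$ be a natural comultiplication on the restriction of $\cohoch$ to $\Pair_0$.
\begin{enumerate}
\item If the homology of $\cohoch(\Delta^0\rightrightarrows S^2)$ is isomorphic as a coalgebra to $H_*\Om S^2$, then $\Delta$ is not coassociative.
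\item No natural quasi-isomorphism $\cohoch\to S_*\op E$ is strictly comultiplicative for $\Delta$.
\end{enumerate}
\end{thm}

All the complexes involved are free and bounded below. We may therefore pass to a residue field of $R$, and we assume in the rest of the section that $R$ is a field.

\begin{lem}\label{lem:inj}
On $\Pair_0$, every natural quasi-isomorphism from $\cohoch$ to $\cohoch$ or to $S_*\op E$ is injective.
\end{lem}

\begin{proof}
Filter source and target by their values on the skeleta of $K$. The map induces quasi-isomorphisms on the filtration quotients. In the source these are the complexes $C_pK\otimes\Om C_*L$, whose differential is zero. So the map is injective on each quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
A strictly comultiplicative quasi-isomorphism to $S_*\op E$ would be injective by Lemma \ref{lem:inj}, and would therefore force $\Delta$ to be coassociative. Thus (2) follows from (1).

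To prove (1), suppose that $\Delta$ is coassociative. The dual $\op A$ of $\cohoch(g,h)$ is then a natural differential graded algebra. Naturality for the map from $L$ to a point makes $A=C^*K$ a subalgebra, with a product that is not yet known.

For $L=S^2$, the algebra $\Om C_*L$ is free on one generator of degree $1$. Let $u\in\op A^1$ take the value $1$ on the tensor product of each vertex with this generator. If $\iota$ is the fundamental cocycle of $S^2$, then \eqref{eq:d} gives
$$du=g^*\iota-h^*\iota\in A^2.$$
When $K$ is a point, $\op A\cong H^*\Om S^2$, so $\op A$ is unital and $u^2=0$.

\smallskip
\emph{Step 1: the unit.} Let $e_i\in A^0$ be dual to the vertex $i$. After multiplying the product by a scalar, restriction to vertices gives $e_ie_j=\delta_{ij}e_i$. Multiplication by $\sum e_i$ on either side is dual to a natural idempotent chain endomorphism of $\cohoch$, which is the identity when $K$ is a point. The induction in the proof of Proposition \ref{prop:theta} shows that this endomorphism is a quasi-isomorphism. By Lemma \ref{lem:inj} it is the identity. Hence $\sum e_i=1$.

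\smallskip
\emph{Step 2: the product on $A$.} For $K=\Delta^1$ we have $(01)\in e_aAe_b$ for some $a,b$. Differentiating $e_1^2=e_1$ gives $(01)e_1+e_1(01)=(01)$, so $a\neq b$. Passing to the opposite algebra if necessary, we assume that $a=0$ and $b=1$. Restriction to edges then gives $(ij)=e_i(ij)e_j$ in every simplex. We claim that
\begin{equation}\label{eq:cup}
(i_0i_1)(i_1i_2)\cdots(i_{n-1}i_n)=(i_0\dots i_n).
\end{equation}
By restriction to faces it suffices to check this for the top face of $\Delta^n$. There, by induction on $n$,
$$(1\dots n)=(12)\cdots(n-1\,n)=e_1\,de_2\cdots de_n,$$
because only one chain of $n-1$ composable edges starts at the vertex $1$. Applying $d$ gives $(0\dots n)=de_1\cdots de_n=(01)\cdots(n-1\,n)$, as claimed.

\smallskip
\emph{Step 3: an element of square zero.} Let $K=\Delta^3$ and $L=S^2$, and put $v=\sum_ie_iue_i$. It commutes with every $e_i$. The difference $u-v$ vanishes on all vertices, so it lies in $A^1$. Since $g$ and $h$ are constant on edges, naturality shows that $u-v$ takes the same value $\beta$ on all six edges. Hence $w=dv$ lies in $A^2$, and
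\begin{equation}\label{eq:w}
w(ijk)=g^*\iota(ijk)-h^*\iota(ijk)-\beta .
\end{equation}

We show that $v^2=0$. This holds on vertices. On an edge $\Delta^1$, the elements of $\op A^2$ that vanish on both vertices are the multiples of $(01)\otimes u=d(e_1\otimes u)$. There $e_1\otimes u-e_1v$ is a multiple of the cocycle $(01)$, and $dv=0$. So $(01)\otimes u=d(e_1v)=(01)v$, which lies in $e_0\op Ae_1$. Since $v^2$ commutes with the $e_i$, it follows that $v^2$ vanishes on every edge, that is, $v^2\in A^2$. But $A^2\subset\bigoplus_{i<j}e_i\op Ae_j$ by \eqref{eq:cup}, so $v^2=0$.

\smallskip
\emph{Step 4: the obstruction.} The odd derivation $D=\{v,-\}$ satisfies $D^2=\{v^2,-\}=0$. Differentiate $ve_j=e_jv$, and multiply by $e_i$ on the left and by $e_j$ on the right, for $i<j$. The result is
$$D(ij)=e_iwe_j=\sum_{i<l<j}w(ilj)\,(il)(lj).$$
Consequently
$$D^2(03)=\big(w(023)w(012)-w(013)w(123)\big)\,(0123).$$
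Now let $g$ and $h$ classify the degeneracies $s_0$ and $s_1$ of the fundamental simplex of $S^2$. Then $g^*\iota=(023)+(123)$ and $h^*\iota=(013)+(023)$. By \eqref{eq:w}, the coefficient of $(0123)$ is
$$\beta^2-(-1-\beta)(1-\beta)=1,$$
which contradicts $D^2=0$.
\end{proof}

\begin{cor}
If $R\neq0$, then Theorem \ref{thm:einfty}\textup{(2)} fails for the Barratt--Eccles operad and for the surjection operad.
\end{cor}

\begin{proof}
Both contain the associative operad. An action as in Theorem \ref{thm:einfty}(2) would give a natural coassociative comultiplication for which, by acyclic models, $\theta$ is comultiplicative up to homotopy.
\end{proof}

\section{An obstruction to strictness for free loop spaces}

Fix $k\geq1$. In this section $R$ is a field, all simplicial sets $X$ are finite and $k$-reduced, and $\bD^n$ denotes $\Delta^n/\sk_k\Delta^n$. We give $\Om C_*X$ Baues's comultiplication, which is the one used in \cite{hps}; see \cite{franz-sz}.

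\begin{thm}\label{thm:loops}
There is no natural coassociative comultiplication on $\cohoch(C_*X)$ such that
\begin{enumerate}
\item[(a)] the inclusion of $\Om C_*X$ and the projection to $C_*X$ are comultiplicative, and
\item[(b)] $\theta_*:H_*\cohoch(C_*X)\to H_*\op L|X|$ is comultiplicative.
\end{enumerate}
\end{thm}

By passage to a residue field, the same holds over any nonzero ring if (b) is replaced by comultiplicativity of $\theta$ up to chain homotopy.

The vertices used in the previous section are no longer available, and cochains of large degree will take their place. We first show that the dual algebra is free over $C^*X$, and then study commutators with such cochains.

\subsection{The dual algebra}

Suppose that a comultiplication as in the theorem exists. Let $A=C^*X$ and $\bA=A^{>0}$, and let $B$ be the dual of $\Om C_*X$, that is, the bar construction on $A$. The dual of $\cohoch(C_*X)$ is a natural differential graded algebra
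$$\op A=A\otimes B=B\oplus J,\qquad J=\bA\otimes B .$$
We denote its product by a dot, to distinguish it from $\otimes$. By (a), $A$ is a subalgebra with the cup product, $J$ is an ideal, and $\op A/J$ is $B$ with Baues's product.

The \emph{letters} of a word $[a_1|\cdots|a_n]\in B$ or $a_0\otimes[a_1|\cdots|a_n]\in J$ are the $a_i\in\bA$. Let $F_n\subset\op A$ be the subcomplex spanned by the words with at most $n$ letters.

If $X$ is a wedge, then $\op A$ is graded by \emph{support}, the set of wedge summands that contribute letters. Collapsing one summand induces an endomorphism of $\op A$ that kills the words involving that summand and fixes the others. Hence $d$ preserves supports, and the support of a product is the union of the supports. In a wedge of more than $n$ summands, an element of $F_n$ with full support is zero.

\begin{lem}\label{lem:nat}
Let $\Phi:\bA^{p_1}\otimes\dots\otimes\bA^{p_n}\to\bA^{q_1}\otimes\dots\otimes\bA^{q_s}$ be natural in $X$. Then $\Phi=0$ if $s>n$, or if $s=n$ and $\sum q_j<\sum p_i$. If $s=n$ and $\sum q_j=\sum p_i$, then $\Phi$ is a linear combination of permutations, with coefficients independent of $X$.
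\end{lem}

\begin{proof}
The dual map is determined by its value on the tensor product of the top simplices of $\bD^{q_1}\vee\dots\vee\bD^{q_s}$. This value is a combination of tensor products of $n$ faces. It is killed by the collapse of any one summand, so each of its terms contains a face of every summand. Thus $n\geq s$. If $n=s$, then $\sum p_i\leq\sum q_j$, with equality only if all the faces are top simplices.
\end{proof}

It follows that $F_n\cdot F_m\subset F_{n+m}$. Counting degrees, we obtain two further consequences.
\begin{itemize}
\item If $a\in\bA$ and $f\in B$ is a word of $n-1$ letters, then the $n$-letter parts of $a\cdot f$ and $f\cdot a$ are universal combinations of permutations of the $n$ letters. We call them the \emph{leading parts}.
\item If $f,f'\in B$ have $n$ letters together, then the component of $f\cdot f'$ in $J$ lies in $F_{n-1}$.
\end{itemize}

The next lemma is our only use of (b).

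\begin{lem}\label{lem:top}
Let $X=S^r\vee X'$, where $X'$ is a wedge of spheres, and let $a$ be the fundamental cocycle of $S^r$. If $f\in B(X')$ is a nonzero cocycle of $\op A(X')$, then neither $a\cdot f$ nor $f\cdot a$ is a coboundary.
\end{lem}

\begin{proof}
Use $\theta$ to regard $a$ and $f$ as classes in $H^*\op L|X|$. By naturality of $\theta$ on $\Pair$, the class $a$ is pulled back from a generator of $H^r|S^r|$. The class $f$ is pulled back from $\op L|X'|$, and its restriction to $\Om|X'|$ is nonzero because $B(X')$ has zero differential.

Let $\sigma$ be the derivation of $H^*\op L|X|$ given by rotation of loops, and let $\kappa:\Om|S^r|\times\Om|X'|\to\op L|X|$ be concatenation. Then $\kappa^*a=0$, so $\kappa^*\sigma(a\cup f)=\kappa^*\sigma(a)\cup\kappa^*f$. This is the cross product of the cohomology suspension of $a$ with the restriction of $f$, and it is nonzero.
\end{proof}

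\subsection{Freeness}

\begin{prop}\label{prop:free}
For every $n$, the maps $a\otimes f\mapsto a\cdot f$ and $a\otimes f\mapsto f\cdot a$ are linear automorphisms of $J\cap F_n$.
\end{prop}

\begin{proof}
We treat the first map, the second being symmetric, and use induction on $n$. The case $n=1$ is trivial.

For the inductive step it suffices to show that the leading part is surjective on $n$-letter words. Let $x_i$ be the fundamental cocycle of the $i$-th summand of $S^{p_1}\vee\dots\vee S^{p_n}$, and consider the span of the words in $J$ that use each $x_i$ once. Substitution of arbitrary cochains for the $x_i$ commutes with the leading part. So it is enough to prove surjectivity on this span, or equivalently injectivity.

Suppose then that $\sum_ix_i\cdot f_i=0$, where $f_i\in B$ is a combination of words using each $x_j$, $j\neq i$, once. Suppose also that $f=f_1$ is nonzero. Pull the relation back along a projection $S^{p_1}\times S^{p_1}\to S^{p_1}$ on the first summand, and multiply on the left by the generator $b$ of the other factor. This gives $bx_1\cdot f=0$, where $bx_1\neq0$. Put $r=2p_1$ and $X'=\bigvee_{i\geq2}S^{p_i}$. By universality of the leading part,
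\begin{equation}\label{eq:drop}
a\cdot f\in F_{n-1}\quad\text{for every $X\to X'$ and every $a\in C^rX$.}
\end{equation}

We claim that $df=0$. In $\op A(X')$ we have $df\in J\cap F_{n-1}$, so by induction $df=\sum_{j\geq2}x_j\cdot g_j$, where $g_j\in B$ involves only the $x_i$ with $i\neq1,j$. Fix $j$, let
$$X=(S^r\times S^{p_j})\vee\bigvee_{i\neq1,j}S^{p_i},$$
and let $a$ be pulled back from the generator of $S^r$. The element $a\cdot f$ has full support in this wedge of $n-1$ summands. By \eqref{eq:drop} and induction,
$$a\cdot f=\sum\phi\cdot g+\sum_{i\neq1,j}x_i\cdot g_i',$$
where the $\phi$ are cochains on the product, the $g$ are words in the $x_i$ with $i\neq1,j$, and $g_i'\in B$.

Apply $d$. The left side becomes $\pm ax_j\cdot g_j$. By induction $dg\in\sum_{i\neq1,j}x_i\cdot B$, so $\phi\cdot dg=0$. Likewise $x_i\cdot dg_i'\in x_i\cdot B$, because $x_i\bA=0$. All terms lie in $F_{n-1}$, where the proposition is known, so we may compare them:
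$$ax_j\otimes g_j=\pm\sum d\phi\otimes g .$$
Since $ax_j$ is not a coboundary, $g_j=0$. This proves the claim.

Finally, in $S^r\vee X'$ the product of the fundamental cocycle of $S^r$ with $f$ has full support, so it is zero by \eqref{eq:drop}. This contradicts Lemma \ref{lem:top}.
\end{proof}

Call a cochain \emph{long} if its degree is at least $2k+2$. Every long face of $\bD^N$ is a product of two faces. Since $J=\bA\cdot B$ is an ideal, $B\cdot\bA\bA\subset\bA\bA\cdot B$. Consequently, if $X$ is the wedge of $\bD^N$ with some spheres, then
\begin{equation}\label{eq:long}
B\cdot a\subset C^{>0}\bD^N\cdot B\quad\text{for all long }a\in C^*\bD^N.
\end{equation}

\begin{lem}\label{lem:comm}
If $f\in B\cap F_n$ and $a$ is long, then $\{f,a\}\in J\cap F_n$.
\end{lem}

\begin{proof}
We must show that the leading part of $\{f,a\}$ vanishes. By universality, we may take $X=\bD^N\vee S^{p_1}\vee\dots\vee S^{p_n}$ with $N$ large, $a\in C^r\bD^N$, and $f$ in the span $W$ of the words of $B$ that use each sphere once.

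Here $f\cdot a$ has full support, so it equals its leading part. Proposition \ref{prop:free} and \eqref{eq:long} give
$$f\cdot a=(-1)^{|f|r}a\cdot M_rf$$
for an endomorphism $M_r$ of $W$ depending only on $r$. It is injective by Proposition \ref{prop:free}, and associativity gives $M_{2r}=M_r^2$.

Again by Proposition \ref{prop:free}, the space $dW$ is contained both in $\sum x_i\cdot B$ and in $\sum B\cdot x_i$, so it is annihilated by $a$ on both sides. Differentiating the displayed equation, for some $a$ with $da\neq0$, therefore gives $M_{r+1}=M_r$. Thus $M_r$ is an injective idempotent, and so it is the identity.
\end{proof}

\subsection{The obstruction}

\begin{proof}[Proof of Theorem \ref{thm:loops}]
Let $X=\bD^N\vee S^q$, with $q>k$ odd. Let $t$ be the fundamental cocycle of $S^q$, and put $T=[t]$, a cocycle of even degree. All other cochains below are cochains of positive degree on $\bD^N$, and $a$ is always long.

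\smallskip
\emph{Step 1: commutators with long cochains.} Lemma \ref{lem:comm}, together with supports, Proposition \ref{prop:free} and \eqref{eq:long}, gives
$$\{T,a\}=0,\qquad\{[y],a\}=\Phi_y(a),\qquad\{[z|t],a\}=\Theta_z(a)\cdot T,$$
for uniquely determined cochains $\Phi_y(a)$ and $\Theta_z(a)$ on $\bD^N$. Both $\Phi$ and $\Theta$ are natural derivations in the sense of the Appendix. Also
\begin{equation}\label{eq:kill}
\{t\cdot[c],a\}=0\quad\text{for every cochain }c,
\end{equation}
because $at=0$ and $t\cdot[c]\cdot a\in t\bA\cdot B=0$.

If $y$ is a cocycle, then $d[y]=0$ by \eqref{eq:d}, so $\Phi_y$ commutes with $d$ in the graded sense. Lemma \ref{lem:rigid} now gives
\begin{equation}\label{eq:central}
\{[y],a\}=0\quad\text{for every cocycle }y.
\end{equation}

If $z$ is a cocycle, then \eqref{eq:d} and Proposition \ref{prop:free} give
$$d[z|t]=\pm z\otimes[t]\pm t\otimes[z]=\gamma\,z\cdot T+\gamma'\,t\cdot[z],$$
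with scalars $\gamma,\gamma'$ that depend only on the degrees and are not both zero. In fact $\gamma\neq0$. Otherwise $t\cdot[z]$ would be a coboundary for $X=S^{|z|}\vee S^q$, contrary to Lemma \ref{lem:top}. Differentiating the equation that defines $\Theta_z$, and using \eqref{eq:kill}, we obtain
\begin{equation}\label{eq:homotopy}
d\Theta_z(a)\pm\Theta_z(da)=\gamma\{z,a\}\quad\text{for every cocycle }z.
\end{equation}

\smallskip
\emph{Step 2: a commutator in $B$.} Let $x$ and $y$ be cocycles of degree $m=k+1$. Baues's product is the shuffle product plus terms in which groups of letters are merged by the homotopy Gerstenhaber operations. The binary operation is $\cup_1$, up to sign and order \cite{baues,franz-sz}. These operations vanish on letters from different wedge summands. Hence, in $B$, the elements $[y]$ and $T$ commute, and
$$\{[y],[x|t]\}=[z|t],\qquad z=\pm x\cup_1y\pm y\cup_1x .$$
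The left side is a cocycle of $B$, so $dz=0$. By the second consequence of Lemma \ref{lem:nat}, supports and Proposition \ref{prop:free}, the corresponding identities in $\op A$ are
\begin{equation}\label{eq:bracket}
\{[y],T\}=0,\qquad\{[y],[x|t]\}=[z|t]+c\cdot T+t\cdot[c'],
\end{equation}
for some cochains $c$ and $c'$, with $|c|=2m-2>0$.

\smallskip
\emph{Step 3: the Jacobi identity.} The element $[y]$ commutes with $a$, and also with $\{[x|t],a\}=\Theta_x(a)\cdot T$, by \eqref{eq:central} and \eqref{eq:bracket}. Hence $\{[y],[x|t]\}$ commutes with $a$. By \eqref{eq:kill} and \eqref{eq:bracket}, this says that
$$\Theta_z(a)=-\{c,a\}.$$
Let $a$ be a long face. By Lemma \ref{lem:ends}, every face occurring on the left has the same first and last vertex as $a$. No face occurring on the right has this property. So $\Theta_z=0$, and \eqref{eq:homotopy} gives
\begin{equation}\label{eq:final}
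\{z,a\}=0\quad\text{for all long }a.
\end{equation}

\smallskip
\emph{Step 4: an example.} Take $N=2m+2k+1$. Let $x$ and $y$ be the pullbacks of the fundamental cocycle of $S^m$ along two order-preserving surjections $[N]\to[m]$. The surjection for $x$ increases from $j-1$ to $j$ exactly for $j\in\{m,\dots,2m-1\}$. The one for $y$ does so exactly for $j\in\{1,\dots,m-1,2m-1\}$. We have
$$(y\cup_1x)(0\dots2m-1)=\sum_{i=0}^{m-1}\pm\,y(0,\dots,i,i+m,\dots,2m-1)\,x(i,\dots,i+m).$$
Only the term $i=m-1$ is nonzero, and it equals $\pm1$. In the corresponding sum for $x\cup_1y$ every term is zero, because $y$ vanishes on each face $(i,\dots,i+m)$. Thus $z(0\dots2m-1)=\pm1$. For the long face $a=(2m-1\dots N)$, the cochain $\{z,a\}$ therefore takes the value $\pm1$ on $(0\dots N)$. This contradicts \eqref{eq:final}.
\end{proof}

\section*{Appendix: Natural derivations of simplicial cochains}
\setcounter{thm}{0}
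\renewcommand{\thethm}{A.\arabic{thm}}

We keep the conventions of the last section and fix $m>k$. A \emph{natural derivation} assigns to each $z\in C^m\bD^N$, linearly in $z$, a linear operator $D_z$ of degree $m-1$ on the long cochains of $\bD^N$. We require that $D_z$ satisfy the graded Leibniz rule on products of long cochains, and that the assignment be natural for the face inclusions $\bD^n\to\bD^N$.

For faces $\rho$ and $\sigma$, the coefficient $D_z(\rho)(\sigma)$ is then zero unless $\rho\subset\sigma$, and it depends only on the restriction of $z$ to $\sigma$. To compute it we may embed $\sigma$ in any larger simplex and extend $z|_\sigma$ as we please.

\begin{lem}\label{lem:ends}
If $\rho$ is a long face, then $D_z(\rho)$ is a combination of faces with the same first and last vertex as $\rho$.
\end{lem}

\begin{proof}
Let $\rho\subset\sigma=(0\dots n)$, where $|\rho|=n-m+1$, and suppose that $\rho$ does not contain $n$. Embed $\sigma$ in $(0\dots N)$ so that $\beta=(n\dots N)$ is long, and extend $z|_\sigma$ by zero. Since $\rho\beta=0$, we have $D_z(\rho)\beta=\pm\rho D_z(\beta)$. Evaluation on $(0\dots N)$ gives
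$$D_z(\rho)(\sigma)=\pm\,\rho(0\dots n-m+1)\;D_z(\beta)(n-m+1\dots N).$$
The face $(n-m+1\dots N)$ meets $\sigma$ in dimension $m-1$, so $z$ restricts to zero on it. Hence the right side vanishes. The argument for the first vertex is symmetric.
\end{proof}

\begin{lem}\label{lem:rigid}
Suppose that $D_z$ commutes with $d$, in the graded sense, whenever $z$ is a cocycle. Then $D_z=0$ for every cocycle $z$.
\end{lem}

\begin{proof}
Let $\alpha$ be a long face ending at $i$, and let $\beta$ be a long face starting at $j>i$. Their join is $\alpha*\beta=\pm(d\alpha)\beta$. Therefore
$$D_z(\alpha*\beta)=\pm\big(dD_z(\alpha)\big)\beta\pm(d\alpha)D_z(\beta).$$
By Lemma \ref{lem:ends}, this is a combination of faces with no vertex strictly between $i$ and $j$.

Now suppose that $D_z(\rho)(\sigma)\neq0$. Then $\rho$ is a proper face of $\sigma$ with the same end vertices, so some consecutive vertices $i<j$ of $\rho$ are not consecutive in $\sigma$. Enlarge $\sigma$ to a simplex $\Sigma=\lambda\sigma\nu$, by adding long faces $\lambda$ at the front and $\nu$ at the back. Extend $z|_\sigma$ to a cocycle by pulling back along the retraction onto $\sigma$.

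In $\Sigma$ we have $D_z(\lambda)=D_z(\nu)=0$, by Lemma \ref{lem:ends}. Hence
$$D_z(\lambda\rho\nu)(\Sigma)=\pm D_z(\rho)(\sigma)\neq0.$$
But $\lambda\rho\nu$ is the join of a long face ending at $i$ and a long face starting at $j$, and $\Sigma$ has a vertex strictly between $i$ and $j$. This contradicts the first paragraph.
\end{proof}

\end{document}
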